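# Pattern selection by through-flow in the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unique pattern selection is proved for two-dimensional Rayleigh–Bénard convection with Poiseuille through-flow between rigid plates. The result concerns the full Boussinesq equations near onset, at any Prandtl number, in a long channel with the basic state imposed at inlet and outlet. Above an explicit threshold, one periodic flow of propagating vortices attracts an open dense set of initial data. Below it, every solution decays. We also determine the first nonlinear correction to the selected frequency. Measured from the frequency of a linear front, this correction vanishes at the border between absolute and convective instability. The formula contains terms which the cubic Ginzburg–Landau equation omits, although they are of the same order as the shift which that equation predicts.

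## 1 Introduction

A closed convection cell can support several stable roll patterns at the same parameters. A weak through-flow appears to remove this freedom. In simulations of Rayleigh–Bénard and Taylor–Couette systems, the final state of propagating vortices (PV) does not depend on how the flow was prepared [1–4]. Büchel and Lücke [1] interpreted its frequency as a nonlinear eigenvalue of the Ginzburg–Landau equation (GLE). They found that it approaches the frequency of a linear front at the border of absolute instability. They also found that the Navier–Stokes equations (NSE) and the GLE select different frequency shifts, and attributed this to the different dispersion relations. Their evidence for uniqueness was numerical.

Later analysis has concentrated on amplitude equations. Couairon and Chomaz [5] and Tobias, Proctor and Knobloch [6] described the nonlinear global modes of the GLE and their scaling laws. Goh and Scheel [7] constructed the related triggered fronts near the border, and Goh and de Rijk [8] proved spectral stability results for them. Avery et al. [9] analyzed the bifurcation in large bounded domains. Approximation theorems connect the GLE with hydrodynamics on domains without end walls [10], while the classical treatment of end walls uses matched asymptotics [11]. We know of no selection theorem for the hydrodynamic problem with inlet and outlet.

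Here we prove such a theorem for the convection system, with no restriction on the size of the initial data (Theorem 1). We then derive the selected frequency from the NSE (Theorem 2). Both results hold in the limit in which the flow rate is $O(\varepsilon)$, the distance from onset is $O(\varepsilon^2)$, and the channel has length $\ell/\varepsilon$ with $\ell$ arbitrary but fixed. Closeness to the absolute–convective border is not required.

## 2 The System

The channel is $(0,\Gamma)\times(0,1)$, and the basic flow is $Pe\,U(z)e_x$ with $U=6z(1-z)$. Put $R=\sqrt{Ra}$. The deviations $v=(v_1,v_2)=(-\psi_z,\psi_x)$ and $\theta$ of velocity and scaled temperature obey

$$
\begin{aligned}
Pr^{-1}\big[v_t+Pe\,(Uv_x+U'v_2e_x)+v\cdot\nabla v\big]&=-\nabla \mathsf p+\nabla^2v+R\theta e_z,\\
\theta_t+Pe\,U\theta_x+v\cdot\nabla\theta&=\nabla^2\theta+Rv_2,
\end{aligned}\tag{1}
$$

with $v=0$ and $\theta=0$ on the whole boundary. We call (1) the NSE. The unknown $u=(\psi,\theta)$ lies in $\mathcal H=H_0^1\times L^2$, and test fields lie in $\mathcal V=H_0^2\times H_0^1$. As usual in two dimensions, (1) generates a differentiable, smoothing semiflow on $\mathcal H$ [12].

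We use the following forms, antilinear in the last argument $w$, whose velocity and temperature are $v^w,\theta^w$:

$$
\begin{aligned}
M(u,w)&=\int Pr^{-1}v\cdot\bar v^w+\theta\bar\theta^w,\\
L(u,w)&=\int\big[\nabla v:\nabla\bar v^w+\nabla\theta\cdot\nabla\bar\theta^w-R(\theta\bar v_2^w+v_2\bar\theta^w)\big]+Pe\,L_1(u,w),\\
L_1(u,w)&=\int Pr^{-1}(Uv_x+U'v_2e_x)\cdot\bar v^w+U\theta_x\bar\theta^w,\\
b^\circ(u,\tilde u,w)&=\int Pr^{-1}(v\cdot\nabla\tilde v)\cdot\bar v^w+(v\cdot\nabla\tilde\theta)\bar\theta^w .
\end{aligned}
$$

In operator notation, (1) is $Mu_t+Lu+B^\circ(u,u)=0$. For real fields, $b^\circ$ is antisymmetric in its last two arguments.

On the infinite strip, $M(k)$ and $L(k)$ denote Fourier symbols. On modes $e^{ikx}(f,ig)$ with $f,g$ real, $M$ and $L-Pe\,L_1$ are real, whereas $L_1$ and $b^\circ$ are imaginary. We refer to this as *parity*.

### 2.1 Ginzburg–Landau amplitude equation

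The linear facts that we need are familiar from numerical work. We include a proof, based on a sine expansion in the manner of Jeffreys [13].

**Lemma 1.** *There are $R_c,k_c>0$ such that $L_0:=L|_{R=R_c,Pe=0}$ is nonnegative. Its symbol has a kernel only at $\pm k_c$, and this kernel is one-dimensional. The corresponding growth rate $\sigma(k,R,Pe)$, defined by $L(k)\varphi=-\sigma M(k)\varphi$, satisfies*

$$\sigma_{kk}<0,\qquad \sigma_R>0,\qquad \nu_0:=i\sigma_{Pe}>0\qquad\text{at }(k_c,R_c,0).$$

*Proof.* Set $k^2=\pi^2\xi$ and $R^2=\pi^4\lambda$, and expand the stream function as $f=\sqrt2\sum f_n\sin n\pi z$. No slip means $\sum_{\rm odd}nf_n=\sum_{\rm even}nf_n=0$. At $Pe=0$, minimizing over the temperature reduces the form to

$$\pi^4\sum m_n|f_n|^2,\qquad m_n=(\xi+n^2)^2-\frac{\lambda\xi}{\xi+n^2}.$$

The choice $\xi=1$, $f_1=3$, $f_3=-1$ shows that $\lambda_c<30$. Let $\lambda\le30$. Since $\xi/(\xi+n^2)^3\le4/(27n^4)$, we have $m_n>0$ for $n\ge2$ and $m_n\ge0.9(\xi+n^2)^2$ for $n\ge3$. The minimum of the sum subject to $f_1=1$ is

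$$m=m_1+1/\Sigma,\qquad \Sigma=\sum_{n\ge3\text{ odd}}n^2/m_n .$$

Let primes denote $\xi$-derivatives. We have $m_n''\ge2$ and $\Sigma\ge9/(\xi+9)^2$. For $n\ge3$ also $0<m_n'/m_n\le20/[9(\xi+9)]$. Hence

$$m''\ge2-\Sigma''/\Sigma^2\ge2-800/729>0.$$

Moreover, $m$ decreases in $\lambda$, is positive at $\xi=0$, and tends to infinity with $\xi$. At $\lambda_c$ it therefore has exactly one zero, which is a nondegenerate minimum. The form is coercive on $f_1=0$, so the kernel is simple and $\sigma_{kk}<0$. On the kernel the buoyancy term equals the dissipation, which gives $\sigma_R>0$.

For the critical mode put $I_j=\sum(\xi+n^2)^jf_n^2$. The identities $\sum m_nf_n^2=\sum m_n'f_n^2=0$ imply $2\xi(\xi+1)I_1\ge I_2$. Wirtinger's inequality for $f_z$ gives $\sum n^4f_n^2\ge4\sum n^2f_n^2$, whence $I_2-\xi I_1\ge(\xi+4)I_1/(\xi+1)$. Thus $2\xi^3+3\xi^2\ge4$, so $\xi>0.9$ and $k_c^2>20/3$.

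First-order perturbation theory gives, for the normalized mode $(f,ig)$,

$$\frac{\nu_0}{k_c}=\int Ug^2+\frac6{Pr}\int\big[y(f_z^2+k_c^2f^2)-f^2\big],\qquad y=z(1-z).$$

Expanding $\int y(1-y)^2[(f/(1-y))_z]^2\ge0$ yields $\int yf_z^2\ge\int f^2(1-6y)/(1-y)$. The last integral in the display is therefore at least $\int y[k_c^2-5/(1-y)]f^2$, which is positive. ∎

From now on, fix $Pr,p,\ell>0$ and $r\in\mathbb R$, and set

$$R=R_c+r\varepsilon^2,\qquad Pe=p\varepsilon,\qquad\Gamma=\ell/\varepsilon,\qquad X=\varepsilon x,\qquad T=\varepsilon^2t .$$

Choose analytic right and left eigenvectors $\varphi(k),\varphi^*(k)$ that respect parity, satisfy $M(k)(\varphi,\varphi^*)=1$, and coincide at $Pe=0$. Their value at the critical point is $\varphi_0$. By parity,

$$
\begin{gathered}
\sigma(k_c+\varepsilon q)=-i\varepsilon\omega_0+\varepsilon^2\sigma_2(q)+\varepsilon^3\sigma_3(q)+O(\varepsilon^4),\\
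\sigma_2=\mu-icq-Dq^2,\qquad\sigma_3=d_1q+d_3q^3-i(d_0+d_2q^2),
\end{gathered}\tag{2}
$$

with real coefficients. Lemma 1 gives $D>0$ and $\omega_0=p\nu_0>0$.

To define the nonlinear coefficients, take a packet $Y=\int\hat Y(k)\varphi(k)e^{i(kx-\omega t)}dk+c.c.$ with $k$ near $k_c$. It drives the response $S=-(M\partial_t+L)^{-1}B^\circ(Y,Y)$ at wave numbers near $0,\pm2k_c$. Near $k_c$, the $\varphi^*$-component of $B^\circ(Y,S)+B^\circ(S,Y)$ is

$$\iiint\mathcal T\,\hat Y(k_1)\hat Y(k_2)\overline{\hat Y(k_3)}\,e^{i[(k_1+k_2-k_3)x-\omega t]}\,dk_1dk_2dk_3 .$$

Here $\mathcal T$ is smooth in $(k_1,k_2,k_3,R,Pe,\omega)$ and is taken symmetric in $k_1,k_2$. At the critical point set

$$\gamma=\mathcal T,\qquad i\gamma_1=(p\,\partial_{Pe}+\omega_0\partial_\omega)\mathcal T,\qquad\gamma_2=(\partial_{k_3}-\partial_{k_1}-\partial_{k_2})\mathcal T.\tag{3}$$

These numbers are real by parity. For a critical roll of unit amplitude, antisymmetry gives $2\gamma=-b^\circ(Y,Y,S)=L_0(S,S)$, with integrals averaged over a period. This is Yudovich's argument [14]. The heat flux $j(z)=\Re(v_2\bar\theta)$ of $\varphi_0$ vanishes at the plates and has positive integral. It is therefore nonconstant, so $S\ne0$ and $\gamma>0$.

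The limiting GLE will be

$$A_T=DA_{XX}-cA_X+\mu A-\gamma|A|^2A,\qquad A(0)=A(\ell)=0.\tag{4}$$

### 2.2 Absolute and convective instability

Put

$$\beta=c/(2D),\qquad\Delta=\mu-D\beta^2,\qquad\rho(X)=e^{-2\beta X}.$$

The full dispersion relation has a saddle at $k_s=k_c-i\varepsilon\beta+O(\varepsilon^2)$. The growth rate there is $\varepsilon^2\Delta+o(\varepsilon^2)$, so $\Delta>0$ is the absolutely unstable regime. In the notation of [1] this is $V_g<2$. The saddle frequency is

$$\omega_s=-\Im\sigma(k_s)=\varepsilon\omega_0+\varepsilon^3(d_0+d_1\beta-d_2\beta^2-d_3\beta^3)+O(\varepsilon^4).\tag{5}$$

At the border, $\omega_s$ is the frequency of the stationary linear front of the NSE.

## 3 Propagating Vortex Patterns

For real $A$, (4) is a diffusive logistic equation. It has a unique positive equilibrium $a$ when $\Delta>D\pi^2/\ell^2$.

**Theorem 1.** *The following holds for all sufficiently small $\varepsilon$.*

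*(a) If $\Delta<D\pi^2/\ell^2$, every solution of (1) tends to zero.*

*(b) If $\Delta>D\pi^2/\ell^2$, then (1) has an exponentially orbitally stable periodic orbit whose basin is open and dense in $\mathcal H$. After a shift of time, this orbit is*

$$\varepsilon\,a(\varepsilon x)e^{i(k_cx-\omega t)}\varphi_0(z)+c.c.+o(\varepsilon),$$

*in root mean square over the channel and uniformly in $t$.*

**Theorem 2.** *The frequency in (b) is*

$$\boxed{\;\omega=\omega_s+\varepsilon^3\Big[(d_2+3\beta d_3)K+\big(\gamma_1+\tfrac12\beta\gamma_2\big)J\Big]+o(\varepsilon^3),\;}\tag{6}$$

*where*

$$K=\frac{\int_0^\ell\rho\,(a'-\beta a)^2}{\int_0^\ell\rho a^2},\qquad J=\frac{\int_0^\ell\rho a^4}{\int_0^\ell\rho a^2},\qquad DK+\gamma J=\Delta.\tag{7}$$

In the rest of this section we connect (1) with (4). The theorems are proved in Sec. 4.

### 3.1 The amplitude

Write the physical deviation as $\sqrt\varepsilon\,u$ and put $b=\varepsilon^{-1/2}b^\circ$. Then

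$$Mu_t+Lu+\varepsilon B(u,u)=0.\tag{8}$$

Fields and GLE solutions are extended by zero. Constants in $\lesssim$ are independent of $\varepsilon$, and $\langle q\rangle=1+|q|$. For fields we use

$$\|u\|^2=M(u,u),\qquad\|u\|_1^2=\int|\nabla v|^2+|\nabla\theta|^2,\qquad|||u|||^2=\|u\|^2+\varepsilon^{-2}L_0(u,u).$$

For amplitudes, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R,dX)$.

We extract the amplitude with a mode filter, as in [10]. Let $0\le\chi(k)\le1$ be smooth, equal to $1$ near $k_c$, and supported in a small fixed band $|k-k_c|<\delta<k_c/5$. With $EA=\sqrt\varepsilon A(\varepsilon x)e^{ik_cx}$, define

$$P^+A=(\chi\varphi)(-i\partial_x)EA,\qquad PA=P^+A+c.c.,\qquad QA=(\chi\varphi^*)(-i\partial_x)EA.$$

The amplitude $A=\mathcal Au$ and the remainder $s$ of a real field are given by

$$\langle A,\zeta\rangle=M(u,Q\zeta)\ \text{ for all }\zeta,\qquad u=u^c+\varepsilon s,\qquad u^c=PA.$$

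Two elementary facts will be used repeatedly.

* *Resonance.* A form vanishes if the wave numbers of its factors cannot sum to zero. For example, $b(PA,P\tilde A,Q\zeta)=0$.
* *Locality.* A multiplier whose symbol has bounded derivatives of all orders couples unit slabs in $x$ with rapid decay in their distance. It is therefore bounded on spaces weighted by any power of $W=\varepsilon+\min\{1,|X|,|X-\ell|\}$, because $W(\varepsilon x)\le(1+|x-x'|)W(\varepsilon x')$.

**Lemma 2.** *For real $u,e\in\mathcal V$:*

*(a) $\|A\|+\varepsilon\|s\|\lesssim\|u\|$, and*
$$\|A\|_{H^1}+\|s\|_1+\varepsilon^{-1}\|u-(EA\,\varphi_0+c.c.)\|_1\lesssim|||u|||.$$

*(b) $\|A\|_{L^2(\mathbb R\setminus(0,\ell))}\lesssim\varepsilon|||u|||$ and $|A|\lesssim W^{1/2}|||u|||$.*

*(c) $\varepsilon^{-1}|b(e,u,e)|\lesssim|||u|||\,\|e\|\,|||e|||$.*

*In addition, $\Re L\ge\frac12L_0-C\varepsilon^2M$ for all fields on the strip.*

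*Proof.* By Lemma 1, $L_0(k)$ controls the critical component with weight $(|k|-k_c)^2$ and is uniformly coercive on the rest. Since $1-\chi^2\lesssim|k-k_c|$, and $\varphi,\varphi^*$ are within $O(\varepsilon)$ of the eigenvector of $L_0(k)$, (a) follows.

The vectors $\varphi_0$ and $\bar\varphi_0$ are linearly independent. Hence the $L^2(dz)$ norm of $EA\,\varphi_0+c.c.$ controls $|EA|$ at every $x$. As $u=0$ outside the channel, (a) gives the first bound in (b). Agmon's inequality then gives $|A|^2\lesssim\varepsilon|||u|||^2$ at the ends, and the $H^1$ bound gives the second.

For (c), write $e=e^c+\varepsilon s_e$. By resonance,

$$\varepsilon^{-1}b(e,u,e)=b(s_e,u^c,e)+b(e^c,u^c,s_e)+b(e,s,e).$$

The first two terms are $\lesssim\|A\|_\infty\|s_e\|\|e\|$. The third is $\lesssim\varepsilon^{-1/2}\|s\|_1\|e\|_{L^4}^2$, where the $L^4$ norm is that of velocity and temperature. Agmon's inequality for $e^c$ and Ladyzhenskaya's for $\varepsilon s_e$ give $\|e\|_{L^4}^2\lesssim\sqrt\varepsilon\,\|e\|\,|||e|||$.

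Finally, $\Re L_1$ is bounded by a multiple of $M$, and by parity it vanishes on the lowest eigenvector of $L_0(k)$. Thus $|\Re L_1(u,u)|\lesssim\|u\|L_0(u,u)^{1/2}$, which proves the last claim. ∎

We call the ends $x=0,\Gamma$ the *walls*. On a unit slab at distance $y$ from a wall, Lemma 2 gives

$$\|u\|_{1,\rm slab}\lesssim\varepsilon(1+y)^{1/2}|||u|||.\tag{9}$$

For a solution $u$, and for its difference $e$ from another solution, it gives

$$\frac{d}{dT}\|u\|^2+|||u|||^2\le C\|u\|^2,\qquad\frac d{dT}\|e\|^2+\tfrac12|||e|||^2\le C(1+|||u|||^2)\|e\|^2.\tag{10}$$

The second inequality also holds for the equation linearized along $u$.

### 3.2 Approach to the amplitude equation

**Lemma 3.** *Every solution eventually satisfies $\|u\|\le C$, with $C$ independent of the solution and of small $\varepsilon$.*

*Proof.* We use a background temperature field, as in [15]. Let $h'=j-\int_0^1j$ with $h(0)=h(1)=0$, so that $\kappa_0=\int h'j>0$. Let $\zeta_0(x)$ be a cutoff that vanishes near the walls and equals $1$ at distance at least $1$ from them. Put $y=(0,\sqrt\varepsilon\,h\zeta_0)$, so that $\|y\|_1\lesssim1$. By Lemma 2 and (9),

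$$b(u,u,y)=-\int\theta\,v\cdot\nabla(h\zeta_0)=-\kappa_0\|u\|^2+O(\varepsilon|||u|||^2).$$

The Cauchy–Schwarz inequality for $L_0$ gives $|L(u,y)|\lesssim\varepsilon|||u|||$. Test (8) with $u-\varkappa\varepsilon y$. Taking first $\varkappa$ large and then $\varepsilon$ small, we obtain

$$\frac12\frac d{dT}\|u-\varkappa\varepsilon y\|^2=-\frac{L(u,u)}{\varepsilon^2}+\frac\varkappa\varepsilon L(u,y)+\varkappa b(u,u,y)\le-\tfrac14|||u|||^2+C.\qquad∎$$

**Lemma 4.** *Consider a sequence $\varepsilon\to0$ and solutions with $\|u(0)\|$ bounded. Along a subsequence there is a solution $A^\infty$ of (4) such that $\mathcal Au(0)\rightharpoonup A^\infty(0)$ and*

$$\|u(T)-P(e^{-i\omega_0T/\varepsilon}A^\infty(T))\|\to0$$

*locally uniformly for $T>0$.*

*Suppose that solutions $\tilde u$ with bounded initial norm have the same limit. Then the same convergence holds for $e=(u-\tilde u)/\|u(0)-\tilde u(0)\|$, with a limit solving the linearization of (4) along $A^\infty$. It also holds for normalized solutions of the linearized NSE.*

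*Proof.* By (10), $\|u\|$ and $\int|||u|||^2dT$ are bounded on bounded time intervals. Put $A^r=e^{i\omega_0T/\varepsilon}A$. For $\zeta\in C_c^\infty(0,\ell)$, locality shows that $Q\zeta$ differs from an element of $\mathcal V$ by less than any power of $\varepsilon$. Testing (8) with it gives

$$\frac d{dT}\langle A^r,\zeta\rangle=\langle\sigma_2(-i\partial_X)A^r,\zeta\rangle-e^{i\omega_0T/\varepsilon}\big[b(u^c,s,Q\zeta)+b(s,u^c,Q\zeta)\big],\tag{11}$$

up to terms whose time integrals tend to zero. The right side is bounded in $L^2(dT)$. Hence a subsequence of $A^r$ converges weakly at every $T$. By Lemma 2(a,b), it converges strongly in $L^2(dX\,dT)$, and the limit lies in $L^\infty L^2\cap L^2H_0^1$.

Let $\vartheta=k_cx-\omega_0T/\varepsilon$. For $n=0,2$, let $S^{(n)}$ be a weak limit of $\varepsilon^{-1/2}e^{-in\vartheta}s$, regarded as a function of $(X,z,T)$. In such limits $\partial_x$ becomes $ink_c$. Test (8) with $\zeta(X,T)e^{in\vartheta}y(z)$, where $\zeta$ is smooth and compactly supported. The terms linear in $u^c$ are nonresonant. The leading balance is between $L_0s$ and $B(u^c,u^c)$, and all other terms are smaller by a factor $\varepsilon$.

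It follows that $S^{(0)}$ and $S^{(2)}$ are the harmonics of the response to a critical roll of amplitude $A^\infty(X,T)$. Only these harmonics enter the limit of (11), in which $u^c$ converges strongly and $s$ weakly. The nonlinear term therefore tends to $-\gamma\langle|A^\infty|^2A^\infty,\zeta\rangle$, and $A^\infty$ solves (4).

By Lemma 2(a), we may assume that $\|u(T)\|^2\to2\|A^\infty(T)\|^2$ for almost every $T$. The function $e^{-CT}\|u(T)\|^2$ is monotone and its limit is continuous, so this convergence is locally uniform for $T>0$. Weak convergence and convergence of norms give the first assertion.

For $e$, replace $B(u,u)$ by $B(e,u)+B(\tilde u,e)$ in both tests. This differentiates the quadratic response, and then the cubic term, with respect to the amplitude. By the first inequality in (10) and the convergence just proved, $\limsup\int|||u|||^2dT$ is small on short intervals in $T>0$. The second inequality therefore provides the approximate monotonicity needed to repeat the last step. ∎

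## 4 Pattern selection

### 4.1 Pattern selection within the GLE

Equation (4) is a gradient system, with strict Lyapunov function

$$\mathcal E(A)=\int_0^\ell\rho\big(D|A'|^2-\mu|A|^2+\tfrac\gamma2|A|^4\big).$$

An equilibrium is determined by its slope at $X=0$, so it is a constant phase times a real function $a_*$. The slopes of the real equilibria form a compact zero set of an analytic shooting function, and hence are finite in number. The equilibria thus consist of $0$ and finitely many circles $\{e^{i\alpha}a_*\}$.

The linearization at $a_*$ is self-adjoint in the real Hilbert space $L^2(\rho\,dX)$. On real and imaginary parts it acts as

$$D\partial_X^2-c\partial_X+\mu-3\gamma a_*^2\qquad\text{and}\qquad D\partial_X^2-c\partial_X+\mu-\gamma a_*^2 .$$

Let $\lambda$ be its largest eigenvalue. Sturm's theorem gives three cases.

* If $a_*=a$, then $\lambda=0$ is simple, with eigenvector $ia$.
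* If $a_*$ changes sign, then $\lambda>0$, while $ia_*$ is a null vector.
* If $a_*=0$, then $\lambda=\Delta-D\pi^2/\ell^2$. When this is negative, there is no other equilibrium.

Multiplying the equilibrium equation by $\rho a$ gives the identity in (7).

### 4.2 Pattern selection within the NSE

We now prove Theorem 1. A field is *$\eta$-close* to an equilibrium circle, or to $0$, if its distance from the image of that set under $P$ is at most $\eta$.

**Long-time behavior.** We claim that, for each $\eta$ and all small $\varepsilon$, every solution eventually stays $\eta$-close to one of these sets.

Let $\Psi$ be the time-one map of (4), and put $f(T)=\mathcal E(\Psi(\mathcal Au(T)|_{(0,\ell)}))$. The function $\mathcal E\circ\Psi$ is phase invariant, continuous on $L^2$, and bounded on bounded sets. Consider times at least one unit after entry into the ball of Lemma 3. For small $\varepsilon$:

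1. There is $\kappa(\eta)>0$ such that $f(T+1)\le f(T)-\kappa$ whenever $u(T+1)$ is not $\eta$-close to an equilibrium.
2. If $y$ is a fixed noncritical value of $\mathcal E$, then $f(T)\le y$ implies $f(T+\tau)\le y$ for $1\le\tau\le2$, and hence for all $\tau\ge1$.

Indeed, a sequence of counterexamples would, by Lemma 4, give a solution of (4) with constant energy on an interval. In the first case it would not be an equilibrium, and in the second it would have energy $y$. Both are impossible.

Choose finitely many noncritical levels, spaced less than $\kappa$ apart, covering the range of $f$. Each event in 1 crosses a level, and by 2 that level is unavailable after two more time units. These events therefore cease. For small $\eta$ the neighborhoods are disjoint, and the claim follows.

**Invariant cones.** We use cones as in the theory of inertial manifolds [12]. Near the circle through $a_*$, define the phase

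$$\alpha(u)=\arg\int\rho\,a_*\,\mathcal Au .$$

Near $0$, put $\alpha=0$. Let $|e|_+$ be the norm of the projection of $e^{-i\alpha(u)}\mathcal Ae$ onto the eigenspace of $\lambda$, and let $\lambda'<\lambda$ be the next eigenvalue.

Lemma 4 implies, again by contradiction, that there is a constant $C_0$ with the following property. Given $\tau,\delta'>0$, let $\varepsilon$ and $\eta_0$ be small. If $u(0)$ is $\eta_0$-close to the set in question and $e=u-\tilde u$ satisfies $\|e(0)\|\le\eta_0$, then

$$
\begin{aligned}
|e(\tau)|_+&\ge e^{\lambda\tau}|e(0)|_+-\delta'\|e(0)\|,\\
\|e(\tau)\|&\le C_0\big(e^{\lambda\tau}|e(0)|_++e^{\lambda'\tau}\|e(0)\|\big).
\end{aligned}\tag{12}
$$

The same holds for the linearized NSE. If $\lambda<0$ at $0$, taking $\tilde u=0$ and $\tau$ large proves part (a).

For (b), define the cone by $\|e\|\le C_c|e|_+$, with a large constant $C_c\ge4C_0$. Choose $\tau$ so that $C_0e^{(\lambda'-\lambda)\tau}\le\frac14$, and so that $e^{\lambda\tau}\ge4$ if $\lambda>0$. Take $\delta'=e^{\lambda\tau}/(2C_c)$. Over one step $\tau$, (12) shows that the cone is invariant, and that

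$$|e(\tau)|_+\ge\tfrac12e^{\lambda\tau}|e(0)|_+\ \text{ inside it},\qquad\|e(\tau)\|\le\tfrac12e^{\lambda\tau}\|e(0)\|\ \text{ outside it}.\tag{13}$$

Now take $\eta\ll\eta_0$, and then $\varepsilon$ small. If two fields are $\eta$-close to the circle and $\|e\|\le\eta_0$, their difference is

$$e=\varsigma P(ie^{i\alpha}a_*)+O(\eta+\|e\|^2),\qquad\varsigma\in\mathbb R .$$

The vector $ia_*$ is orthogonal to the top eigenspace if $\lambda>0$, and spans it if $a_*=a$. Therefore

$$\|e\|\lesssim\eta\quad\text{inside the cone if }\lambda>0,\text{ and outside the cone if }a_*=a.\tag{14}$$

**Unselected states.** Let $\lambda>0$, and let $\mathcal W$ be the closed set of data whose solutions stay $\eta$-close for all $T\ge0$. Two nearby points of $\mathcal W$ cannot have a nonzero difference in the cone. By (14) and (12), such a difference would stay below $\eta_0$ at every step, while by (13) its seminorm would keep doubling.

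The preimage of $\mathcal W$ under a time-$n$ map has empty interior. Otherwise choose an interior point in $\mathcal V$. Its solution is strong, so velocity and temperature lie in $L^2(0,n;L^\infty)$. In reversed time, the adjoint linearized equation has the form $w_T+\mathcal Dw=g$, where $\mathcal D$ is the positive self-adjoint dissipation operator and $\|g\|\le k(T)\|w\|_1$ with $k\in L^2$. Such equations have backward uniqueness [12, Sec. III.6]. Hence the derivative of the time-$n$ map has dense range.

For large $C_c$ the cone has interior in $\mathcal H$, since it contains the fields near $P(e^{i\alpha}\phi)$ for a top eigenvector $\phi$. Some direction is therefore mapped into its interior. A small displacement in that direction gives two points of $\mathcal W$ with a forbidden difference.

By Baire's theorem, a dense set of solutions eventually stays close to the circle through $a$.

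**The selected orbit.** Let $\mathcal O$ be the union of the complete orbits that stay $\eta$-close to this circle. It contains the limit sets of the solutions just found, so it is nonempty. By Lemma 4, as $\eta,\varepsilon\to0$, its orbits satisfy

$$\alpha(T)-\alpha(0)=-\omega_0T/\varepsilon+o(1)\tag{15}$$

on bounded intervals.

Suppose that two distinct points of $\mathcal O$ have the same phase. Their difference satisfies $|e|_+=0$ and $\|e\|\lesssim\eta$. By (15), $\|e(-\tau)\|\le\eta_0$. Invariance of the cone forces $e(-\tau)$ to lie outside it. Hence

$$2\|e(0)\|\le\|e(-\tau)\|\lesssim\eta .$$

Iterating gives a contradiction. So $\alpha$ is injective on $\mathcal O$.

Since $\omega_0>0$, every orbit in $\mathcal O$ runs through all phases and returns to its initial phase. Thus $\mathcal O$ is a single periodic orbit. By (15), its frequency is $\omega=\varepsilon\omega_0+o(\varepsilon^2)$.

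By (13), linearized solutions outside the cone grow exponentially backward in time. The spectral subspace of Floquet multipliers of modulus at least $1$ therefore lies in the cone. Since $|\cdot|_+$ has rank one, this subspace is one-dimensional and is spanned by $u_t$. So the multiplier $1$ is simple and all others lie inside the unit circle. This implies exponential orbital stability with asymptotic phase [16, Thm. 8.2.3]. The basin is thus open as well as dense.

Finally, $\eta$ can be taken arbitrarily small as $\varepsilon\to0$. Together with (15) over one period, this gives the stated profile. ∎

### 4.3 The selected frequency

We now prove Theorem 2. Let $u$ be the periodic solution, and expand periodic quantities as $y=\sum y_ne^{-in\omega t}$. Unless stated otherwise, norms of time-dependent quantities are root mean squares over a period. Outside a neighborhood of $[0,\ell]$ we modify $\rho$ smoothly so that it has compact support.

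The field $\dot u=u_t/\omega$ lies in the cone, and $|\dot u|_+\lesssim|\alpha_t|/\omega$. The last ratio equals $1$ at some time. By (10), the mean of $|||\dot u|||^2$ is bounded, and therefore $\sup_t|||u|||\lesssim1$. Consequently $A_1\to a$ in $L^2$, and

$$A^\sharp:=A-A_1e^{-i\omega t}\to0\quad\text{in }L^2\cap L^\infty,\ \text{uniformly in }t.$$

**The eigenvalue problem.** On the strip, the zero extension of $u$ satisfies

$$Mu_t+Lu+\varepsilon B(u,u)=\varepsilon^{3/2}F.$$

Here $F$ is a *wall force*, that is, an antilinear functional that is bounded for $\|\cdot\|_1$ and supported at $x=0,\Gamma$. We write $\|F\|$ for its dual norm. Every wall force annihilates $\mathcal V$. By (9), $\|F\|\lesssim\varepsilon^{-1/2}$.

Projection gives the exact equations

$$h_n(-i\partial_X)A_n=N_n+\Phi_n,\qquad s=G\big(\sqrt\varepsilon F-B(u,u)\big),\tag{16}$$

where

$$h_n(q)=-\frac{\sigma(k_c+\varepsilon q)+in\omega}{\varepsilon^2},\qquad\langle N,\zeta\rangle=-\frac{b(u,u,Q\zeta)}\varepsilon,\qquad\langle\Phi,\zeta\rangle=\frac{F(Q\zeta)}{\sqrt\varepsilon}.$$

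The multiplier $G$ has symbol $G_n(k)=(1-\chi(|k|)^2\Pi)(L(k)-in\omega M(k))^{-1}$, where $\Pi$ projects onto the critical eigenvector.

This symbol and its $k$-derivatives are bounded from the dual norm to $\|\cdot\|_1$, uniformly in $n$ and $\varepsilon$. Indeed, $\Re L$ is coercive away from $\pm k_c$, and near $\pm k_c$ we may replace $L$ by the coercive $L+M\Pi$. The imaginary part of the same estimate controls $n\omega M$. Thus locality applies to $G$. Also, $G_1$ is Hermitian up to $O(\varepsilon)$.

For a large constant $C_1$, we have on the band

$$\Re h_1+C_1\gtrsim\langle q\rangle^2\gtrsim|h_1|,\qquad|h_n|\gtrsim\varepsilon^{-1}+q^2\quad(n\ne1),\qquad|\Im h_{-1}|\lesssim\varepsilon^{-1}.\tag{17}$$

In the definition of $h_n$, interpolate $\sigma$ smoothly to $-1$ outside the band. Then $|h_n'|\lesssim\langle q\rangle$ everywhere, and $|h_n|\gtrsim\varepsilon^{-1}$ everywhere for $n\ne1$. In particular, commutators of $h_n$ with a fixed function in $C_c^\infty$ are uniformly bounded from $H^1$ to $L^2$.

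We shall obtain $\omega$ by pairing (16) for $n=1$ with $\rho A_1$. This requires the imaginary parts of the bulk term $N_1$ and the wall term $\Phi_1$ to accuracy $o(\varepsilon)$.

**Bulk behavior.** By resonance,

$$\langle N,\zeta\rangle=-b(u^c,s,Q\zeta)-b(s,u^c,Q\zeta)-\varepsilon b(s,s,Q\zeta),\tag{18}$$

so $\|N\|\lesssim1$. Take a smooth $\varrho$ which equals $1$ outside a compact set and whose only zeros are simple ones at $0$ and $\ell$. Locality gives $\|\varrho\Phi\|\lesssim\sqrt\varepsilon\|F\|\lesssim1$. Multiplying (16) by $\varrho$ and commuting, we obtain

$$\|WA^\sharp\|\lesssim\varepsilon.\tag{19}$$

Write

$$s=S+s^{\rm w}+s',\qquad S=-GB(u^c,u^c),\qquad s^{\rm w}=\sqrt\varepsilon\,GF .$$

The part $s^{\rm w}$ is localized at the walls: $\|(W/\varepsilon)^js^{\rm w}\|_1\lesssim1$ for every $j$. By Lemma 2(b), $u^c$ and its derivatives are $O((\varepsilon W)^{1/2})$. Substitution into (16) gives $\|s'\|_1\lesssim\varepsilon$, and then

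$$s'=-\varepsilon G\big[B(u^c,S)+B(S,u^c)\big]+O(\varepsilon^{3/2}).\tag{20}$$

Let $\mathcal N(A)$ be the first two terms of (18) with $s$ replaced by $S$. These bounds give $N=\mathcal N(A)+O(\sqrt\varepsilon)$. Since $\mathcal N(A_1e^{-i\omega t})$ contains only the harmonic $n=1$, and $A^\sharp\to0$, we have

$$\|N_{-1}\|\to0.\tag{21}$$

Now test (18) with $w=Q(\rho A_1)e^{-i\omega t}$ and average in time. This field is also $O((\varepsilon W)^{1/2})$, so all terms containing $s^{\rm w}$ are $O(\varepsilon^{3/2})$. Both $b(S,S,w)$ and the contribution of the leading term of (20) vanish by resonance. Thus $N$ may be replaced by $\mathcal N(A)$ with error $O(\varepsilon^{3/2})$.

Insert $A=A_1e^{-i\omega t}+A^\sharp$ into $\mathcal N$. In a factor from $A_1e^{-i\omega t}$, and in $w$, the multiple of $k_c$ equals the temporal index. In a factor from $A^\sharp$ the two differ. Hence terms with exactly one $A^\sharp$ vanish. For the remaining terms we use the Cauchy–Schwarz inequality and (19):

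* If both factors in $S$ come from $A^\sharp$, move a weight $W$ through $G$. The term is $\lesssim\|WA^\sharp\|\,\|A^\sharp\|_\infty=o(\varepsilon)$.
* Otherwise, the term is $\lesssim\|W^{1/2}A^\sharp\|^2\le\|WA^\sharp\|\,\|A^\sharp\|=o(\varepsilon)$.

Therefore

$$\langle N_1,\rho A_1\rangle=\langle\mathcal N(A_1e^{-i\omega t})_1,\rho A_1\rangle+o(\varepsilon).\tag{22}$$

**Inlet and outlet behavior.** The next lemma shows that the boundary layers need not be computed.

**Lemma 5.** *$A_1\to a$ in $H^1(\mathbb R)$, and $\Im\langle\Phi_1,\rho A_1\rangle=o(\varepsilon)$.*

*Proof.* For a wall force $H$, let $H_j$ be its part at the wall $x_j\in\{0,\Gamma\}$. Define its *moments* by

$$g_j^+(H)=H_j\big(e^{ik_c(x-x_j)}\varphi_0\big),\qquad g_j^-(H)=H_j\big(e^{-ik_c(x-x_j)}\bar\varphi_0\big).$$

Since $\varphi_0$ and $\bar\varphi_0$ are independent, there are bounded forces $H_j^\pm$, of the form $\delta(x-x_j)y(z)$, with one moment equal to $1$ and the other three zero. Put $f^\pm=g^\pm(F_1)$, $Z=\|F_1\|$ and $\Lambda=|\log\varepsilon|$. On the band,

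$$|\hat\Phi_{\pm1}(q)|\lesssim|f^\pm|+\varepsilon\langle q\rangle Z.\tag{23}$$

Testing (16) for $n=1$ with a fixed bump function at either wall gives $|f^+|\lesssim1+\varepsilon Z\lesssim1$.

*Step 1: a form on wall forces.* Let $\mathcal M=L-i\omega M+C_1\varepsilon^2M$ on the strip, and put $\mathcal S(H,\tilde H)=H(\mathcal M^{-1}\tilde H)$. This is the form of a single-layer potential. For $y=\mathcal M^{-1}H$, Lemma 2 gives

$$\Re\mathcal S(H,H)\gtrsim L_0(y,y)+\varepsilon^2\|y\|^2\gtrsim\|H\|^2.\tag{24}$$

The second inequality uses $\mathcal M=L_0+O(\varepsilon)$ and the Cauchy–Schwarz inequality for $L_0$.

Up to a bounded form, $\mathcal S$ consists of integrals over the two bands $k=\pm k_c+\kappa$. In their numerators, each force contributes its moments, multiplied by $e^{-ikx_j}$, with error $O((|\kappa|+\varepsilon)\|H\|)$. On the positive band the denominator has modulus $\gtrsim\kappa^2+\varepsilon^2$. On the negative band it has modulus $\gtrsim\kappa^2+\varepsilon$ and leading part $D\kappa^2+2i\varepsilon\omega_0$. Consequently,

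$$|\mathcal S(H,\tilde H)|\lesssim\Lambda\|H\|\|\tilde H\|\tag{25}$$

whenever, for each sign, at least one of the two forces has zero moments of that sign. The substitution $\kappa=\sqrt\varepsilon\,y$ gives

$$\sqrt\varepsilon\,\mathcal S(H_i^-,H_j^-)\to\frac{\delta_{ij}}{2\pi}\int\frac{dy}{Dy^2+2i\omega_0}.\tag{26}$$

This integral is nonzero. For $i\ne j$ we have used the Riemann–Lebesgue lemma.

*Step 2: the size of the force.* We have

$$u_1=\varepsilon^{3/2}\mathcal M^{-1}F_1+\mathcal M^{-1}\big(C_1\varepsilon^2Mu_1-\varepsilon B(u,u)_1\big).$$

The last term equals $P^+y_++\overline{P^+y_-}$ plus a regular part, where

$$y_\pm=(h_{\pm1}+C_1)^{-1}(N_{\pm1}+C_1A_{\pm1}).$$

By (9) and locality, the regular part is $O(\varepsilon^2)$ near the walls. By (17) and (21),

$$\|\langle q\rangle\hat y_+\|_{L^1}\lesssim1,\qquad\|\hat y_-\|_{L^1}=o(\varepsilon^{3/4}),\qquad\|\langle q\rangle\hat y_-\|_{L^1}\lesssim\varepsilon^{1/4}.$$

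Now use $H(u_1)=0$. For every wall force with $g^+(H)=0$, it yields

$$|\mathcal S(H,F_1)|\lesssim\|H\|+o(\varepsilon^{-1/4})|g^-(H)|.\tag{27}$$

Write $F_1=H^0+\sum_j(f_j^+H_j^++f_j^-H_j^-)$, where $H^0$ has zero moments. Taking $H=H^0$ in (27) and using (24) and (25) gives $Z\lesssim\Lambda(1+|f^-|)$. Taking $H=H_j^-$ and using (26) gives

$$\varepsilon^{-1/2}|f^-|\lesssim o(\varepsilon^{-1/4})+\Lambda^2(1+|f^-|).$$

Thus $f^-=o(\varepsilon^{1/4})$ and $Z\lesssim\Lambda$.

By (16), (17) and (23), $A_1$ is now bounded in $H^{5/4}$. This proves its convergence in $H^1$. The same relations give

$$\|A_{-1}\|\lesssim\varepsilon\|N_{-1}\|+\varepsilon^{3/4}|f^-|+\varepsilon^{5/4}Z=o(\varepsilon).\tag{28}$$

*Step 3: the walls do no work.* Insert $u_1=P^+A_1+\overline{P^+A_{-1}}+\varepsilon s_1$ into $F_1(\rho u_1)=0$. Near the walls, Lemma 2(b) gives $\rho P^+A_{\pm1}-Q(\rho A_{\pm1})=O(\varepsilon^2)$, and (9) gives $GB(u,u)=O(\varepsilon^{3/2})$. Hence

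$$\langle\Phi_1,\rho A_1\rangle+\overline{\langle\Phi_{-1},\rho A_{-1}\rangle}+\varepsilon F_1(\rho G_1F_1)=O(\varepsilon^{3/2}\Lambda).$$

The third term has imaginary part $O(\varepsilon^2\Lambda^2)$, because $G_1$ is Hermitian and commutes with $\rho$ up to $O(\varepsilon)$. In the second term substitute $\Phi_{-1}=h_{-1}A_{-1}-N_{-1}$. By (17) and the commutator bound, its imaginary part is

$$\lesssim\varepsilon^{-1}\|A_{-1}\|^2+\|A_{-1}\|=o(\varepsilon).\qquad∎$$

**The solvability condition.** Put $\omega=\varepsilon\omega_0+\varepsilon^3\Omega$. Then $h_1=-\sigma_2-\varepsilon\sigma_3^\varepsilon-i\varepsilon\Omega$, where $\sigma_3^\varepsilon\to\sigma_3$ pointwise. Pair (16) for $n=1$ with $\rho A_1$ and take imaginary parts. Three terms remain to be evaluated.

First,

$$\Im\langle\sigma_2A_1,\rho A_1\rangle=-\int(D\rho'+c\rho)\,\Im(A_1'\bar A_1)=o(\varepsilon).$$

Indeed, the integrand vanishes on $[0,\ell]$. Outside this interval $\|A_1\|\lesssim\varepsilon$ and $\|A_1'\|\to0$.

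Second, Taylor's theorem and parity give $|\Im\sigma_3^\varepsilon|+|\partial_q\sigma_3^\varepsilon|\lesssim\langle q\rangle^2$. The form $\Im\langle\sigma_3^\varepsilon A,\rho A\rangle$ has a Fourier kernel proportional to

$$\hat\rho(q'-q)\big[\sigma_3^\varepsilon(q)-\overline{\sigma_3^\varepsilon(q')}\big].$$

This is bounded by $\langle q\rangle\langle q'\rangle$ times an integrable function of $q-q'$. The forms are therefore uniformly bounded on $H^1$, and Lemma 5 allows passage to the limit. Integration by parts expresses the limit as

$$\int\Big[\tfrac12d_1\rho'a^2+d_3\big(\tfrac32\rho'a'^2-\tfrac12\rho'''a^2\big)-d_0\rho a^2-d_2\big(\rho a'^2-\tfrac12\rho''a^2\big)\Big].$$

Since $\rho'=-2\beta\rho$ and $\int\rho a'^2=(K+\beta^2)\int\rho a^2$, this equals

$$-\big[d_0+d_1\beta-d_2\beta^2-d_3\beta^3+(d_2+3\beta d_3)K\big]\int\rho a^2 .$$

Third, the cubic expression in (22) has kernel $\mathcal T$, multiplied by cutoffs that equal $1$ near the critical point. Expand it to first order. The remainder is bounded by $o(\varepsilon)+C\sum_i\min(\varepsilon|q_i|,\varepsilon^2q_i^2)$. It contributes $o(\varepsilon)$, because $\hat A_1$ is bounded in $L^1$ and $q\hat A_1$ converges in $L^2$. The zeroth-order contribution is real. By (3),

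$$\varepsilon^{-1}\Im\langle N_1,\rho A_1\rangle\to-\int\rho(\gamma_1a^4+\gamma_2a^3a')=-\big(\gamma_1+\tfrac12\beta\gamma_2\big)J\int\rho a^2 .$$

The wall term drops out by Lemma 5. Thus

$$\Omega\to d_0+d_1\beta-d_2\beta^2-d_3\beta^3+(d_2+3\beta d_3)K+\big(\gamma_1+\tfrac12\beta\gamma_2\big)J.\tag{29}$$

Together with (5), this proves Theorem 2. ∎

### 4.4 Comparison with front propagation and with the GLE

**The border.** Both $K$ and $J$ are positive, and $DK+\gamma J=\Delta$. Hence

$$\lim_{\varepsilon\to0}\frac{|\omega-\omega_s|}{\varepsilon^3}\le\Delta\,\max\left\{\frac{|d_2+3\beta d_3|}{D},\ \frac{|\gamma_1+\beta\gamma_2/2|}{\gamma}\right\}.$$

This bound does not depend on $\ell$. As the border $\Delta=0$ is approached, in channels long enough to sustain the pattern, the selected frequency therefore agrees to this order with that of the linear NSE front.

**System length.** For $c>0$, the profile $a$ increases with $\ell$ by comparison and is bounded by $\sqrt{\mu/\gamma}$. Since $\rho$ is integrable on the half-line, $J$ and $K$ converge as $\ell\to\infty$. The case $c<0$ follows by reflection, and for $c=0$ one has $J\to\mu/\gamma$. The coefficient in (6) thus becomes independent of the length.

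**NSE versus GLE.** The complex GLE used in [1] has a quadratic dispersion relation and a constant cubic coefficient. Applying the same solvability condition to it gives (29) with $d_3=\gamma_2=0$ and with $d_1$ replaced by its value at threshold, $d_1-\mu\sigma_{kR}/\sigma_R$. Therefore

$$\omega_{\rm NSE}-\omega_{\rm GLE}=\varepsilon^3\beta\Big[\mu\frac{\sigma_{kR}}{\sigma_R}+d_3(3K-\beta^2)+\tfrac12\gamma_2J\Big]+o(\varepsilon^3).\tag{30}$$

The shift from the critical frequency predicted by the GLE is itself $O(\varepsilon^3)$. Unless the coefficient in (30) vanishes, the relative error of that prediction persists arbitrarily close to onset.

At the border the coefficient reduces to $\beta^3(D\sigma_{kR}/\sigma_R-\sigma_{kkk}/6)$. It then depends only on linear dispersion, as suggested in [1]. Away from the border, the nonlinear gradient coefficient $\gamma_2$ enters at the same order.

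## 5 Conclusion

Near onset, through-flow selects a unique PV state of the two-dimensional Boussinesq equations. It is reached from all initial data outside a closed nowhere dense set. Some exceptional set is unavoidable, since the basic state remains a solution. The nodeless GLE equilibrium determines the envelope. The drift then carries the rolls through every phase, so that the walls cannot pin them in competing states.

The selected frequency is given by (6). It involves two moments of the envelope and coefficients of the infinite layer only. We have not evaluated these coefficients numerically.

The admissible size of $\varepsilon$ depends on $Pr$, $r$, $p$ and $\ell$, and the limits in Sec. 4.4 are taken after $\varepsilon\to0$. Arbitrarily long channels at fixed $\varepsilon$, other inlet conditions, three-dimensional disturbances, and Taylor–Couette flow at finite gap are not covered.
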